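\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Ample models of moduli b-divisors]{On the ample models of moduli b-divisors\\
(Sur les mod\`eles amples des b-diviseurs de modules)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\overline{\mathcal L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We show that the moduli part of an lc-trivial fibration, multiplied by an integer which depends only on the dimension and the index of the general fiber, is the pull-back of an ample Cartier divisor on a projective variety. The total space may be any compact K\"ahler variety. Thus the effective b-semi-ampleness conjecture holds locally on the ample model of the moduli part, and the b-semi-ampleness conjecture holds for K\"ahler fibrations.

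\bigskip

\noindent\textsc{R\'esum\'e}. Nous montrons que la partie modulaire d'une fibration lc-triviale, multipli\'ee par un entier ne d\'ependant que de la dimension et de l'indice de la fibre g\'en\'erale, provient d'un diviseur de Cartier ample sur une vari\'et\'e projective. L'espace total est une vari\'et\'e k\"ahl\'erienne compacte quelconque.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the theorem below. It replaces the nef and big $\mathbb Q$-divisor provided by \cite[Theorem 1.1]{fg} with an ample divisor of bounded Cartier index, and it needs no projectivity assumption.

\begin{thm}\label{main}
For positive integers $d$ and $r$, there is a positive multiple $p=p(d,r)$ of $r$ with the following property. Let $f:X\to Y$ be a surjective morphism with connected fibers between normal compact complex varieties, where $X$ is K\"ahler. Let $(X,B)$ be a pair with $K_X+B\sim_{\mathbb Q,Y}0$. Assume that the general fiber $(F,B_F)$ is log canonical, $\dim F\leq d$, and $r(K_F+B_F)\sim 0$.

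Then there exist a bimeromorphic morphism $Y'\to Y$ from a compact K\"ahler manifold, a surjective morphism $h:Y'\to Z$ with connected fibers onto a normal projective variety, and an ample Cartier divisor $H$ on $Z$ such that the moduli part $\mathbf M$ satisfies
\begin{itemize}
\item[(1)] $p\mathbf M_{Y'}\sim h^*H$;
\item[(2)] $\mathbf M=\overline{\mathbf M_{Y'}}$.
\end{itemize}
\end{thm}

Here $\mathbf M$ is normalized by means of $r$ in the usual way (see \ref{def-M}), and (1) is an isomorphism of line bundles. We call $Z$ the \emph{ample model} of $\mathbf M$. For an elliptic surface with non-constant $j$-invariant, (1) is Kodaira's formula $12\mathbf M\sim j^*\mathcal O_{\mathbb P^1}(1)$.

\begin{cor}\label{cor1}
In the situation of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(1)] $\mathbf M$ is b-semi-ample, and $p\mathbf M_{Y'}$ is generated by its sections over the inverse image of any affine open subset of $Z$.
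\item[(2)] Let $Y'\to T$ be a morphism with connected fibers onto a normal variety with arbitrary singularities. If the real first Chern class of $\mathbf M_{Y'}$ vanishes on every fiber, then $p\mathbf M_{Y'}$ is the pull-back of a line bundle on $T$.
\item[(3)] If $\kappa(\mathbf M)\leq 1$, then $kp\mathbf M$ is b-free for every positive integer $k\geq 2h^1(Y',\mathcal O_{Y'})$.
\end{itemize}
\end{cor}

\begin{cor}\label{cor2}
For every $n$ there is a positive integer $m_n$ with the following property. Let $X$ be an $n$-dimensional compact K\"ahler variety with klt singularities and semi-ample canonical class. Then $|mK_X|$ defines the Iitaka fibration for every positive multiple $m$ of $m_n$.
\end{cor}

Corollary \ref{cor2} applies to every compact K\"ahler manifold with a good minimal model. For the existence of such models, see \cite{hl}.

The proof of Theorem \ref{main} goes as follows. As in \cite{fg}, the moduli part can be computed on a minimal log canonical center; we use a torsion-freeness theorem in place of the semi-stable minimal model program. Next we put the Beauville--Bogomolov decomposition of this center in a compact family. The non-projective symplectic factors contribute nothing, and the torus factor contributes the Hodge bundle of a family of abelian varieties. Hence semi-ampleness follows from the projective case \cite{bfmt}. It remains to bound the Cartier index on $Z$, although we know nothing about the singularities of $Z$. To a non-zero vector $v$ of the extended Hodge line bundle we attach a $\mathbb Q$-vector space $\Pi(v)\subset\mathbb C$ of limit periods. Its dimension is bounded thanks to \cite{hls2}. We show that $\Pi$ is constant on every compact connected analytic set of such vectors. Consequently, the root of unity which obstructs descent at a point of $Z$ preserves some $\Pi(v)$, and so it has bounded order.

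Prokhorov and Shokurov conjectured that $\mathbf M$ is b-semi-ample and that a bounded multiple of $\mathbf M$ is b-free (see \cite[Conjecture 7.13]{ps}). For projective morphisms, the first assertion was proved in \cite{bfmt}, after the work in \cite{ambro} and \cite{fg}; see \cite{hls1} for another proof. For projective varieties, a bounded multiple of $\mathbf M$ is Cartier on a high smooth model, and is trivial if $\mathbf M\equiv 0$ (see \cite{openai} and \cite[Theorem 1.6]{hls2}; earlier bounds in \cite{fm} and \cite{floris} depend on a Betti number). The projective case of Corollary \ref{cor2} is due to OpenAI (see \cite[Theorem 1.1]{hls2}). To our knowledge, the bound for the Cartier index on $Z$ is new even in the projective case, and b-semi-ampleness is new for non-projective fibers. Bounding a root of unity by the rank of a Hodge structure is an idea of \cite{fm}. Following a minimal piece of the limit Hodge structure along the fibers of $h$ is an idea of \cite{bfmt}, where it is used to prove semi-ampleness. We do \emph{not} prove the second assertion of Prokhorov and Shokurov in general; Remark \ref{last} explains what is missing.

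All varieties are reduced and irreducible complex analytic spaces. A Zariski open set is the complement of a closed analytic subset.

\section{Preliminaries}

\begin{say}[Pairs and b-divisors]
Our terminology for pairs follows \cite{fg}. In particular, lc and klt pairs have effective boundaries, while sublc and subklt pairs need not. We write line bundles and canonical classes additively when convenient, even if they are not represented by divisors. The equality $\mathbf M=\overline{\mathbf M_{Y'}}$ means that the trace of $\mathbf M$ on every smooth modification of $Y'$ is the pull-back of $\mathbf M_{Y'}$.

Subvarieties, images, and finite covers of compact K\"ahler varieties belong to Fujiki's class $\mathcal C$, so they have K\"ahler resolutions. A line bundle on a normal compact variety is semi-ample if its pull-back by a surjective morphism from a normal compact variety is semi-ample. This follows by taking the Stein factorization and norms of sections.
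\end{say}

\begin{say}[Moderate extensions]\label{moderate}
Let $U$ be a dense Zariski open subset of a compact manifold $Y$, and let $\cL$ be a line bundle on $U$ with a continuous Hermitian metric. A \emph{disc} is a holomorphic map $\delta:\Delta\to Y$ with $\delta(\Delta^*)\subset U$. A line bundle $\bL$ on $Y$ extending $\cL$ is called \emph{moderate} if
$$
\log\|e(t)\|=o(\log|t|)\qquad (t\to 0)
$$
for every disc $\delta$ and every frame $e$ of $\delta^*\bL$ near $0$.

There is at most one moderate extension. Indeed, the ratio of two local frames and its inverse have removable singularities on all discs transversal to $Y\setminus U$. So they extend in codimension one, and hence everywhere. Moderateness is preserved by tensor products, by shrinking $U$, and by pull-backs under morphisms whose images meet $U$. It can be checked after a proper surjective generically finite base change, since discs lift after a substitution $t\mapsto t^k$.
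\end{say}

In what follows, a \emph{variation} is a variation of pure $\mathbb Q$-Hodge structure which admits a flat lattice and a flat \emph{real} polarization. Smooth K\"ahler families give such variations. The next observation is in the spirit of the algebraic approximation of families of tori in \cite{chl}.

\begin{lem}\label{repol}
Let $(\mathbb V,F)$ be a variation. There is a flat automorphism $g$ of $\mathbb V_{\mathbb R}$ such that $(\mathbb V,g^{-1}F)$ has a rational polarization.
\end{lem}

\begin{proof}
Let $Q$ be a real polarization. The space of flat bilinear forms with the same parity as $Q$ is defined over $\mathbb Q$. Take a rational element $Q'$ close to $Q$ and write $Q'=Q(u\,\cdot,\cdot)$. Then $u$ is flat, self-adjoint for $Q$, and close to the identity. Define $g=u^{1/2}$ by the binomial series. We get $Q'=Q(g\,\cdot,g\,\cdot)$, and this form polarizes $g^{-1}F$.
\end{proof}

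\begin{say}[Limits of variations]\label{limits}
By Lemma \ref{repol}, the results of \cite{schmid} and \cite{ck} apply to variations in our sense. Let $\Sigma=\sum\Sigma_i$ be a simple normal crossing divisor on a compact manifold $Y$, and let $\mathbb V$ be a variation on $Y\setminus\Sigma$. Its local monodromies are quasi-unipotent, and its global flat sections form a constant subvariation (the theorem of the fixed part). Suppose that the local monodromies are unipotent, with logarithms $N_i$. We need two further facts.
\begin{itemize}
\item[(a)] The Hodge bundles extend to subbundles of the canonical extension $\overline{\mathcal V}$. For $y\in Y$, the fiber $\overline{\mathcal V}(y)$ underlies a limit mixed $\mathbb Q$-Hodge structure $H_y$. It depends on local coordinates, but its weight graded pieces do not. The formation of $H_y$ is exact in $\mathbb V$ and is compatible with pull-backs.
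\item[(b)] Let $\Sigma_I$ be a connected component of $\bigcap_{i\in I}\Sigma_i$, and let $\Sigma_I^\circ$ be the complement of the other $\Sigma_j$ in it. Let $W^I$ be the weight filtration of $\sum_{i\in I}N_i$. Then $\Gr^{W^I}_k(\overline{\mathcal V}|_{\Sigma_I})$ is the canonical extension of a variation on $\Sigma_I^\circ$ with unipotent local monodromies. Its limit at $y\in\Sigma_I$ is the subquotient $\Gr^{W^I}_kH_y$ of the mixed Hodge structure $H_y$ (see \cite[Section 2]{ck}).
\end{itemize}
\end{say}

\begin{say}[Variations of Calabi--Yau type]\label{cy}
Let $\mu_r$ act on a variation $\mathbb V$ and fix a character $\iota$ of $\mu_r$. A subscript $\iota$ denotes the $\iota$-eigenspace of the complexification. We say that $\mathbb V$ is \emph{of Calabi--Yau type} if the smallest non-zero step $F^e\mathcal V_\iota$ of the Hodge filtration is a line bundle $\cL$. We call it the \emph{Hodge line}.

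By Griffiths' curvature formula, $-\log\|s\|$ is plurisubharmonic for every local frame $s$ of $\cL$, and a frame of constant norm is a flat section of $\mathbb V_{\mathbb C}$. In the unipotent case we put $\bL=F^e\overline{\mathcal V}_\iota$. By Schmid's norm estimates, $\bL$ is moderate. Moreover, near a smooth point of $\Sigma=\{t=0\}$, its frames satisfy $\log\|s\|=O(\log\log|t|^{-1})$ locally uniformly.
\end{say}

We now list the main external results. Several of them are recent preprints.

\begin{thm}[{\cite[Theorem 1.5]{bfmt}}]\label{t-bfmt}
The moduli part of an lc-trivial fibration between normal projective varieties is b-semi-ample if the boundary is effective over the generic point of the base.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 (i)]{hls2}}]\label{t-hls}
For every $n$ there is a constant $B_n$ with the following property. Let $P$ be an $n$-dimensional projective variety with canonical singularities and $K_P\sim0$, and let $\widetilde P$ be a resolution. Then $H^{n,0}(\widetilde P)$ is contained in the complexification of a rational Hodge substructure of $H^n(\widetilde P,\mathbb Q)$ of rank at most $B_n$.
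\end{thm}

\begin{thm}[{\cite{hj}}]\label{t-hj}
Fix $d$ and $r$. The projective klt pairs $(R,B_R)$ such that $R$ is rationally connected, $\dim R\leq d$, and $r(K_R+B_R)\sim0$ are log bounded up to isomorphisms in codimension one.
\end{thm}

\begin{thm}[{\cite{mwwz}, \cite{bgl}}]\label{t-dec}
Let $(S,B_S)$ be a compact K\"ahler klt pair with $K_S+B_S\sim_{\mathbb Q}0$. Then it has a finite quasi-\'etale cover of the form
$$
(R,B_R)\times A\times\prod C_i\times\prod Q_j.
$$
Here $R$ is projective and rationally connected, $A$ is a complex torus, each $C_i$ is projective with canonical singularities and $K_{C_i}\sim 0$, and each $Q_j$ is an irreducible symplectic variety.
\end{thm}

In \cite[Theorem 1.1]{mwwz}, the pair $(R,B_R)$ appears as the fiber of a locally constant fibration. The monodromy of that fibration preserves a K\"ahler class, and $\operatorname{Aut}^0(R,B_R)$ is trivial by \cite[Proposition 4.6]{ambro}. So the monodromy is finite, which gives the product.

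\begin{thm}[{\cite{bl}}]\label{t-bl}
Let $Q$ be a primitive symplectic variety of dimension $2m$, for example an irreducible symplectic variety. Then $H^2(Q,\mathbb Q)$ carries a non-degenerate quadratic form $q$, positive on K\"ahler classes, such that $\int\alpha^{2m}$ is a non-zero constant multiple of $q(\alpha)^m$. The period map identifies the space of locally trivial deformations of $Q$ with an open subset of the quadric $\{q=0\}$. A small locally trivial deformation is primitive symplectic, and it is projective if it has a rational $(1,1)$-class $v$ with $q(v)>0$.
\end{thm}

\begin{thm}[{see \cite{ccm}}]\label{t-tf}
Let $g:W\to\Delta$ be a proper surjective morphism from a K\"ahler manifold. Let $D+E$ be a $\mathbb Q$-divisor with simple normal crossing support, where $D$ is reduced, $\lfloor E\rfloor=0$, and $D$ and $E$ have no common components. Assume that every stratum of $D$ dominates $\Delta$. If $L$ is a line bundle with $L\sim_{\mathbb Q}K_W+D+E$, then $R^1g_*L$ is torsion-free.
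\end{thm}

When $L=K_W+D$, this is the relative injectivity theorem of \cite{ccm} applied to functions pulled back from $\Delta$. In general, one takes the cyclic cover determined by $L-K_W-D\sim_{\mathbb Q}E$. Then $L$ is a direct summand of the direct image of the corresponding log canonical sheaf.

\section{A short review of the moduli part in the K\"ahler setting}

Let $f:(X,B)\to Y$ be as in Theorem \ref{main}. In this section we describe $\mathbf M$ by a metric and by a variation. For the projective case, compare \cite{kollar} and \cite{fg}.

\begin{say}[The moduli part]\label{def-M}
Let $Y'\to Y$ be a smooth modification. Take a K\"ahler resolution $V\to X$ which admits a morphism $g:V\to Y'$, and let $K_V+B_V$ be the pull-back of $K_X+B$. Then
$$
\mathcal N=\bigl(g_*\mathcal O_V(rK_{V/Y'}+\lfloor rB_V\rfloor)\bigr)^{**}
$$
is a line bundle. A local frame $\varphi$ of $\mathcal N$ is a meromorphic relative $r$-canonical form. We set $\Theta=-\frac1r\ddiv\varphi$. For a prime divisor $P$ on $Y'$, let $t_P$ be the largest $t$ such that $(V,\Theta+tg^*P)$ is sublc over the general point of $P$. The moduli part is given by
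$$
\mathbf M_{Y'}=\frac1r\mathcal N-\sum_P(1-t_P)P.
$$
This agrees with the definition in \cite[3.4]{fg}. Indeed, $\Theta-B_V$ is vertical and $\mathbb Q$-linearly trivial over $Y'$, so it is a pull-back from $Y'$, and adding a pull-back to the boundary does not change the moduli part. If $r$ divides $p$ and all $pt_P$ are integers, then $p\mathbf M_{Y'}$ is a well-defined line bundle. Note that the formula involves only the family over a dense Zariski open subset of $Y$.
\end{say}

\begin{say}[The metric]\label{metric}
We may replace $Y$ with a K\"ahler resolution. By the minimal model program for projective morphisms of analytic spaces (see \cite{dhp} and \cite{fujino-mmp}), we may also assume that the general fiber of $(X,B)$ is dlt. Over the general point of $Y$, we take $V\to X$ to be a log resolution which is an isomorphism at the general point of every log canonical center.

Choose a dense Zariski open set $U\subset Y$ over which $g$ is smooth and $B_V$ is a horizontal divisor with relatively simple normal crossing support. Let $y\in U$, and let $T$ be $V_y$ or a stratum of $B_V^{=1}|_{V_y}$. Define $B_T$ by adjunction. After shrinking $U$, the pair $(T,B_T)$ is a crepant resolution of a dlt pair. So its negative part is exceptional, and
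\begin{equation}\label{rank1}
h^0\bigl(T,\mathcal O_T(\lceil -B_T^{<1}\rceil)\bigr)=1.
\end{equation}
Let $c\geq 0$ be the largest codimension of such a stratum. The strata of codimension $c$ will be called \emph{minimal}. They are crepant resolutions of klt pairs. We put $\cL=\mathcal N|_U$. For $s\in\cL_y$ and a minimal stratum $S\subset V_y$, we set
$$
\|s\|_S^{2/r}=\int_S|\Res_Ss|^{2/r},\qquad \|s\|^{2/r}=\sum_S\|s\|_S^{2/r}.
$$
\end{say}

The following proposition plays the role of the Claim in \cite[Section 4]{fg}.

\begin{prop}\label{growth}
Let $\delta:\Delta\to Y$ be a disc, and let $\varphi$ be a frame of $\delta^*\mathcal N$. Let $W\to\Delta$ be a K\"ahler resolution of the main component of $V\times_Y\Delta$ which is an isomorphism over $\Delta^*$. Put $\Theta_W=-\frac1r\ddiv\varphi$, and assume that $\Supp\Theta_W\cup\Supp W_0$ is a simple normal crossing divisor. Let $\tau$ be the largest number such that $(W,\Theta_W+\tau W_0)$ is sublc. Then
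$$
\log\int_{\mathcal S_t}|\Res\varphi|^{2/r}=2(\tau-1)\log|t|+o(\log|t|)
$$
for every connected component $\mathcal S$ of the family of minimal strata over $\Delta^*$.
\end{prop}

\begin{proof}
We put $\Gamma=\Theta_W+\tau W_0$ and write $\Gamma^{=1}=D^h+D^v$, where $D^h$ is horizontal and $D^v$ is vertical. Then $K_W+\Gamma\sim_{\mathbb Q}0$ and $D^v\neq0$. Every stratum of $D^h$ dominates $\Delta$ by the normal crossing assumption.

\begin{claim}
Every stratum of $D^h$ meets $D^v$.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction on the codimension. Let $T$ be $W$ or a stratum of $D^h$ which meets $D^v$, and let $S\subset T$ be a stratum of $D^h$ of codimension one in $T$. The Stein factorization $g:T\to\Delta'$ of $T\to\Delta$ has a disc as its target. Define $\Gamma_T$ by adjunction and write
$$
\Gamma_T=D_T^h+D_T^v+\{\Gamma_T\}-A,\qquad A=\lceil-\Gamma_T^{<1}\rceil\geq0.
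$$
We have
$$
A-D_T^v-S\sim_{\mathbb Q}K_T+(D_T^h-S)+\{\Gamma_T\}.
$$
Hence $R^1g_*\mathcal O_T(A-D_T^v-S)$ is torsion-free by Theorem \ref{t-tf}.

Suppose that $S\cap D^v_T=\emptyset$. Then the constant $1$ is a section of $\mathcal O_S(A-D_T^v)$. Away from the central fiber it lifts to the constant $1$ on $T$. So the obstruction to lifting it is torsion, and therefore zero. Thus, near the central fiber, there is a section $u$ of $\mathcal O_T(A-D_T^v)$ with $u|_S=1$. By \eqref{rank1}, the meromorphic function $u$ is constant on the general fibers of $g$. Hence $u=1$, which means that $D_T^v\leq A$. This is impossible, because $D_T^v\neq0$ has no component in common with $A$.
\end{proof}

Let $S$ be the closure of $\mathcal S$. The horizontal coefficients of $\Gamma_S$ are less than one. Its vertical coefficients are at most one, and by the Claim one of them is equal to one. The multivalued form $\Omega=t^{-\tau}dt\wedge(\Res\varphi)^{1/r}$ on $S$ has divisor $-\Gamma_S$. A computation in monomial coordinates (see \cite{bj}) gives
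$$
C^{-1}\leq\int_{S_t}\left|\frac{\Omega}{dt/t}\right|^2\leq C\,\bigl|\log|t|\bigr|^d
$$
for small $t$. The integrand equals $|t|^{2-2\tau}|\Res\varphi|^{2/r}$, so we are done.
\end{proof}

\begin{cor}\label{ident}
Let $Y'\to Y$ be a smooth modification. If $\cL^{\otimes k}$ has a moderate extension $\mathcal E$ on $Y'$, then $kr\mathbf M_{Y'}\sim\mathcal E$ and $\mathbf M=\overline{\mathbf M_{Y'}}$.
\end{cor}

\begin{proof}
We work near a general point of a prime divisor $P=\{t=0\}$ on $Y'$. Let $\varphi$ be a frame of $\mathcal N$ and let $u\varphi^{k}$ be a frame of $\mathcal E$. For a general disc transversal to $P$, we have $\tau=t_P$. Proposition \ref{growth} gives
$$
\log|u|=kr(1-t_P)\log|t|+o(\log|t|)
$$
on such discs. So $u$ is meromorphic of order $kr(1-t_P)$ along $P$. This proves $\mathcal E\sim kr\mathbf M_{Y'}$. The same argument applies to the pull-back of $\mathcal E$ to any higher model.
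\end{proof}

\begin{say}[The associated variations]\label{vhs}
Locally on $U$, choose a frame $\varphi$ of $\cL$. Let $\widetilde V$ be the normalized $\mu_r$-cover of $V$ on which $\varphi$ has an $r$-th root $\omega$. Let $\iota$ be the character by which $\mu_r$ acts on $\omega$. The fibers $\widetilde V_y$ are compact K\"ahler orbifolds, and the inverse image $\widetilde D$ of $B_V^{=1}$ has normal crossings in the orbifold sense. So the mixed Hodge theory of \cite{deligne} and \cite{steenbrink} applies to $H^n(\widetilde V_y\setminus\widetilde D_y)$, where $n=\dim V_y$. By \eqref{rank1}, the $\iota$-part of $F^n$ is $\mathbb C\omega$.

There are no strata of codimension $c+1$. Hence the residues give an embedding
$$
\mathbb V_0:=\Gr^W_{n+c}H^n(\widetilde V_y\setminus\widetilde D_y,\mathbb Q)\hookrightarrow\bigoplus_SH^{n-c}(\widetilde S,\mathbb Q)(-c),
$$
where $S$ runs over the minimal strata and $\widetilde S$ is the inverse image of $S$. The class of $\omega$ has non-zero image in every summand. A K\"ahler class on $V$ induces a real polarization of $\mathbb V_0$.

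Let $K$ be the kernel of the multiplication map $\mu_r^r\to\mu_r$, and put
$$
\mathbb V=(\mathbb V_0^{\otimes r})^K.
$$
The covers attached to two frames are isomorphic, canonically up to a deck transformation. Since $K$ contains the diagonal $\mu_r$, the local objects $\mathbb V$ glue to a variation on $U$ with an action of $\mu_r^r/K=\mu_r$. It is of Calabi--Yau type, and $\varphi\mapsto\omega^{\otimes r}$ identifies $\cL$ with its Hodge line.

On a finite \'etale cover $U_1\to U$, we can choose one minimal stratum $S$ in each fiber, varying continuously. The same construction applied to $H^{n-c}(\widetilde S,\mathbb Q)(-c)$ gives a variation $\mathbb V_S$ on $U_1$. It is of Calabi--Yau type by \eqref{rank1}. The residue is a morphism
$$
\rho:\mathbb V|_{U_1}\to\mathbb V_S
$$
which is an isomorphism on the Hodge lines. The Hodge norm of $\mathbb V_S$ on $\cL$ is a constant multiple of $\|\cdot\|_S$.

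We take $U_1\to U$ Galois, with group $G$, and so large that the monodromy of both variations is trivial modulo $3$. By the Grauert--Remmert extension theorem and equivariant resolution, $U_1$ is the complement of a simple normal crossing divisor in a compact K\"ahler $G$-manifold $Y_1$ over $Y$. The local monodromies on $Y_1$ are unipotent. Let $\bL$ be the extended Hodge line of $\mathbb V$ on $Y_1$. It is $G$-linearized because $\mathbb V$ comes from $U$.

The kernel of $\rho$ has $F^e_\iota=0$, and so do its limits. Hence $\rho$ identifies $\bL$ with the extended Hodge line of $\mathbb V_S$. Thus $\bL$ is moderate for $\|\cdot\|_S$. By Proposition \ref{growth}, it is also moderate for $\|\cdot\|$.
\end{say}

\begin{rem}\label{proj}
Consider a morphism of projective varieties whose general fiber is a klt pair $(P,B_P)$ with $r(K_P+B_P)\sim0$. Then $Y_1$ can be taken to be projective. With the boundary $\Theta$, a normal projective model of the induced family over $Y_1$ is an lc-trivial fibration whose boundary is effective over the generic point. By Corollary \ref{ident} and Theorem \ref{t-bfmt}, the moderate extension $\bL$ is semi-ample.
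\end{rem}

\section{Periods and their limits}

For a holomorphic top form $\omega$ on a compact K\"ahler manifold, let $\Per(\omega)\subset\mathbb C$ be the $\mathbb Q$-span of its integrals over cycles. It does not change under generically finite surjective pull-backs. Its dimension equals that of the smallest rational subspace of the cohomology whose complexification contains $[\omega]$.

\begin{lem}\label{bound}
There is a constant $b_0(d,r)$ with the following property. Let $(S,B_S)$ be a compact K\"ahler klt pair with $\dim S\leq d$ and $r(K_S+B_S)\sim0$. Let $\omega$ be an $r$-th root of a generator of $H^0(S,r(K_S+B_S))$, defined on a connected compact K\"ahler manifold generically finite over $S$. Then $\dim_{\mathbb Q}\Per(\omega)\leq b_0(d,r)$.
\end{lem}

\begin{proof}
By the K\"unneth formula, the periods of an exterior product of forms are spanned by products of periods. So it suffices to treat each factor in Theorem \ref{t-dec}. Restricting to a general slice, we see that $r(K_R+B_R)\sim0$. By Theorem \ref{t-hj}, the associated cyclic cover of $R$ has a smooth birational model with bounded Betti numbers. The Betti numbers of a torus are bounded. For the factors $C_i$, we use Theorem \ref{t-hls}.

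Let $Q$ be a symplectic factor of dimension $2m$, with symplectic form $\sigma$. We have $\dim\Per(\sigma^m)\leq b_2(Q)^m$, so it is enough to bound $b_2(Q)$. We may assume that $b_2(Q)\geq4$, and we use Theorem \ref{t-bl}. Take a rational class $v$ close to a K\"ahler class. Then $q(v)>0$, and $v^\perp$ meets the image of the period map. Let $(Q',\sigma')$ be a very general deformation with $\sigma'\in v^\perp$. It is projective. The quadric in $v^\perp$ is irreducible and spans $v^\perp$. Therefore the numbers $q(\sigma',\alpha)$, with $\alpha\in H^2(Q',\mathbb Q)$, span a $\mathbb Q$-vector space of dimension $b_2(Q)-1$. Fix a rational class $w$ with $q(\sigma',w)\neq0$. Since $q(\sigma')=0$, we have
$$
\int\sigma'^{\,m}w^{m-1}\alpha=C\,q(\sigma',w)^{m-1}q(\sigma',\alpha)
$$
with $C\neq0$ independent of $\alpha$. Hence $b_2(Q)-1\leq\dim\Per(\sigma'^{\,m})\leq B_{2m}$ by Theorem \ref{t-hls}.
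\end{proof}

Our Hodge structures need not be semisimple, so we use the following subquotient. It is a variant of the transcendental part used in \cite{bfmt}.

\begin{defn}\label{def-Pi}
Let $H$ be a mixed $\mathbb Q$-Hodge structure with an action of $\mu_r$. Assume that $F^eH_\iota$ is a line, and let $v$ be a generator. Let $H_1$ be the smallest $\mu_r$-stable mixed Hodge substructure whose complexification contains $v$. Let $H_2$ be the largest $\mu_r$-stable mixed Hodge substructure of $H_1$ with $F^e(H_2)_\iota=0$. It exists because $H\mapsto F^eH_\iota$ is an exact functor. We set
$$
\Pi(H,v)=\{\ell(v)\mid \ell\in\operatorname{Hom}_{\mathbb Q}(H_1/H_2,\mathbb Q)\}\subset\mathbb C.
$$
\end{defn}

\begin{lem}\label{formal}
The $\mathbb Q$-vector space $\Pi(H,v)$ has the following properties.
\begin{itemize}
\item[(1)] $\Pi(H,v)\neq0$, and $\Pi(H,av)=a\,\Pi(H,v)$ for $a\in\mathbb C^*$.
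\item[(2)] If $v\in E_{\mathbb C}$ for a rational subspace $E\subset H$, then $\dim\Pi(H,v)\leq\dim E$.
\item[(3)] Let $H'$ be a $\mu_r$-equivariant subquotient of $H$ with $F^eH'_\iota\neq0$, and let $v'$ be the class of $v$. Then $\Pi(H',v')=\Pi(H,v)$.
\end{itemize}
\end{lem}

\begin{proof}
Property (1) is clear. For (2), extend $\ell$ to a linear form on $H$ and note that $\ell(v)$ depends only on $\ell|_E$. In (3), passing to a subobject which contains $v$ does not change $H_1$. If $H\to H'$ is surjective, then $H_1\to H_1'$ is surjective and its kernel has $F^e_\iota=0$. So $H_2$ is the inverse image of $H_2'$, and $H_1/H_2\simeq H_1'/H_2'$.
\end{proof}

We return to the situation of \ref{vhs}. Let $\bL^\times$ be the complement of the zero section in the total space of $\bL$. For $v\in\bL^\times$ over $y\in Y_1$, we put
$$
\Pi(v)=\Pi(H_y,v),
$$
where $H_y$ is the limit of $\mathbb V$ at $y$. By Lemma \ref{formal} (3), this can be computed on a weight graded piece of $H_y$. So it does not depend on local coordinates. Since $\mathbb V$ is $G$-equivariant, we obtain
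\begin{equation}\label{equiv}
\Pi(a\,gv)=a\,\Pi(v)\qquad(a\in\mathbb C^*,\ g\in G).
\end{equation}

\begin{prop}\label{dimPi}
We have $\dim_{\mathbb Q}\Pi(v)\leq b:=(r\,b_0(d,r))^r$ for every $v\in\bL^\times$.
\end{prop}

\begin{proof}
By Lemma \ref{formal} (3), applied to the image of $\rho$, we may compute $\Pi$ in $\mathbb V_S$. The cover $\widetilde S$ has at most $r$ components. So Lemma \ref{bound} shows that, at every point of $U_1$, the Hodge line lies in the complexification of a rational subspace of dimension at most $b$.

Trivialize $\mathbb V_S$ on the universal cover of $U_1$. There are only countably many rational subspaces. By Baire's theorem and analytic continuation, a single rational subspace $E$ with $\dim E\leq b$ has the property that $E_{\mathbb C}$ contains the Hodge line at every point. The smallest such $E$ is invariant under monodromy, so it defines a local subsystem. The canonical extension of this subsystem is a subbundle of the canonical extension of $\mathbb V_S$, and it contains $\bL$ by continuity. Now Lemma \ref{formal} (2) applies at every point of $Y_1$.
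\end{proof}

\begin{prop}\label{const}
The function $\Pi$ is constant on every compact connected analytic subset of $\bL^\times$.
\end{prop}

\begin{proof}
It suffices to treat an irreducible subset. Let $A$ be a resolution of it. We obtain a morphism $a:A\to Y_1$ and a nowhere vanishing section $s$ of $a^*\bL$. Let $\Sigma_I$ be the smallest stratum of $(Y_1,Y_1\setminus U_1)$ containing $a(A)$, where we allow $\Sigma_\emptyset=Y_1$. We may assume that the complement of $A^\circ=a^{-1}(\Sigma_I^\circ)$ is a simple normal crossing divisor.

We use \ref{limits} (b). The ranks of the Hodge filtration of a variation agree with those of its limits. So there is a single $k$ such that $F^e(\Gr_k^{W^I}H_y)_\iota\neq0$ for all $y\in\Sigma_I$. Let $\mathbb V'$ be the pull-back to $A^\circ$ of the corresponding variation on $\Sigma_I^\circ$. It is of Calabi--Yau type, and $s$ induces a frame $s'$ of its extended Hodge line on all of $A$.

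The function $-\log\|s'\|$ is plurisubharmonic on $A^\circ$. By the growth estimate in \ref{cy}, it extends to a plurisubharmonic function on $A$. Since $A$ is compact, it is constant. Hence $s'$ is flat.

Let $H^{\mathrm{fix}}=H^0(A^\circ,\mathbb V')$. By the theorem of the fixed part, it is a constant subvariation of $\mathbb V'$, and $s'$ generates $F^eH^{\mathrm{fix}}_\iota$. For every $x\in A$, it is a subobject of the limit $H'_x$ of $\mathbb V'$ at $x$. Moreover, $H'_x$ is a subquotient of $H_{a(x)}$. Lemma \ref{formal} (3) gives
$$
\Pi(s(x))=\Pi(H'_x,s'(x))=\Pi(H^{\mathrm{fix}},s').
$$
The right hand side does not depend on $x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of \ref{vhs}.

\begin{prop}\label{semiample}
The line bundle $\bL$ on $Y_1$ is semi-ample.
\end{prop}

\begin{proof}
In this proof we write $Y$ and $U$ for $Y_1$ and $U_1$. Let $S\to Y$ be a normal compact K\"ahler model of the chosen family of minimal log canonical centers of the dlt fibers. After shrinking $U$, its fibers $(S_y,B_{S_y})$ over $U$ are klt pairs with $r(K_{S_y}+B_{S_y})\sim0$. The residue identifies $\cL_y$ with $H^0(S_y,r(K_{S_y}+B_{S_y}))$.

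By a \emph{base change} we mean a surjective morphism to $Y$ from a compact K\"ahler manifold, followed by shrinking $U$. Moderate extensions are unique. So it suffices to find, after a base change, some semi-ample moderate extension of $(\cL,\|\cdot\|_S)$. Call a subset of $Y$ \emph{large} if it is not contained in a countable union of proper closed analytic subsets.

\medskip
\noindent\emph{Step 1.} We first put the covers of Theorem \ref{t-dec} in a family.

After shrinking $U$, the smooth loci of the $S_y$ form a topological fiber bundle $S^\circ\to U$, and the fundamental group $\pi$ of a fiber is finitely generated. After the base change by a resolution of $S$, this bundle has a section. Then $\pi_1(S^\circ)=\pi\rtimes\pi_1(U)$. A subgroup $\pi'\subset\pi$ of finite index is normalized by a subgroup $\pi_1(U')\subset\pi_1(U)$ of finite index. The group $\pi'\rtimes\pi_1(U')$ defines a finite \'etale cover of $S^\circ\times_UU'$. By the Grauert--Remmert theorem, it extends to a normal compact K\"ahler variety.

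In this way we get countably many families, and every connected finite \'etale cover of the smooth locus of any $S_y$ occurs in one of them. Hence, after a base change, there are a finite cover $S'\to S$ and a large set $\Lambda\subset U$ with the following property. For $y\in\Lambda$, the map $S'_y\to S_y$ is quasi-\'etale, and
\begin{equation}\label{product}
(S'_y,B_{S'_y})\simeq(P,B_P)\times A\times Q_1\times\cdots\times Q_k.
\end{equation}
Here $(P,B_P)$ is a projective klt pair with $r(K_P+B_P)\sim0$, $A$ is a torus, and the $Q_j$ are non-projective irreducible symplectic varieties. We have absorbed all the other factors into $P$.

\medskip
\noindent\emph{Step 2.} Next we put \eqref{product} in a family.

Every projective pair is defined over a finitely generated field. So there are countably many families $\mathcal P_\alpha\to T_\alpha$ as in Remark \ref{proj} such that each possible $(P,B_P)$ is a fiber over the open set of \ref{metric} in some $T_\alpha$. The factors $A$ and $Q_j$ occur as slices of $S'_y$, so they give points of the relative Douady space $\mathcal D$ of $S'$ over $Y$. Thus each $y\in\Lambda$ lifts to a point of some
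$$
T_\alpha\times(\mathcal D\times_Y\cdots\times_Y\mathcal D).
$$
By \cite{fujiki1} and \cite{fujiki2}, these spaces have countably many irreducible components, all compact and in the class $\mathcal C$. Consider the subvarieties which contain a set of lifts with large image in $Y$, and choose one of minimal dimension. By minimality, the lifts form a large subset of it. We take a K\"ahler resolution of this subvariety as the new base. We then have compact families $\mathcal P$, $\mathcal A$, $\mathcal Q_j$ in the class $\mathcal C$, whose fibers over a large set are the factors in \eqref{product}. The family $\mathcal P$ is pulled back from $T_\alpha$.

We repeat this argument for the graphs of the isomorphisms \eqref{product}, using the relative Douady space of the fiber product of $S'$, $\mathcal P$, $\mathcal A$, and the $\mathcal Q_j$. Being the graph of an isomorphism of pairs is a constructible condition. So, after another base change,
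$$
S'\simeq\mathcal P\times_U\mathcal A\times_U\mathcal Q_1\times_U\cdots\times_U\mathcal Q_k
$$
over $U$, compatibly with the boundaries. Over a large set, still denoted by $\Lambda$, the fibers are as in \eqref{product}. In particular, $\mathcal A\to U$ is a family of tori after shrinking $U$. By Fubini's theorem, there is an isomorphism
$$
\cL\simeq\cL_{\mathcal P}\otimes\cL_{\mathcal A}\otimes\bigotimes_j\cL_{\mathcal Q_j}
$$
which is an isometry up to a constant. The factors are the metrized line bundles of \ref{metric} for the respective families.

\medskip
\noindent\emph{Step 3.} Finally we treat each factor.

By Remark \ref{proj}, $\cL_{\mathcal P}$ has a semi-ample moderate extension after a base change.

We apply Lemma \ref{repol} to the variation $H^1(\mathcal A_y,\mathbb Q)$. The new Hodge filtration, together with the old lattice, defines a family $\mathcal A'\to U$ of polarized abelian varieties. The automorphism $g$ acts on the top exterior power by the constant $\det g$. So it induces an isomorphism $\cL_{\mathcal A'}\simeq\cL_{\mathcal A}$ which is an isometry up to a constant. After a base change, $\mathcal A'$ is pulled back from the universal family over a moduli space with level structure. By Borel's extension theorem \cite{borel}, the classifying map is meromorphic on $Y$. Hence Remark \ref{proj} applies to $\cL_{\mathcal A'}$ as well.

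Let $\widetilde{\mathcal Q}$ be a K\"ahler resolution of $\mathcal Q_j$. We may assume that it is smooth over $U$. Its fibers have $h^{2,0}=1$. The monodromy invariant classes form a rational Hodge substructure $H^{\mathrm{fix}}$ of $H^2(\widetilde{\mathcal Q}_y,\mathbb Q)$, and $H^{\mathrm{fix}}_{\mathbb R}$ contains a K\"ahler class. Suppose that $H^{\mathrm{fix}}$ is of type $(1,1)$. Then every $\widetilde{\mathcal Q}_y$ has a rational K\"ahler class. For $y\in\Lambda$, the variety $Q_j$ is then Moishezon and K\"ahler with rational singularities. So it is projective by \cite{namikawa}, a contradiction. Therefore $H^{2,0}$ is spanned by a global flat section $\sigma$. If $\dim Q_j=2m$, then $(\sigma^m)^{\otimes r}$ is a frame of $\cL_{\mathcal Q_j}$ of constant norm. Thus the trivial line bundle is a moderate extension of $\cL_{\mathcal Q_j}$.

The tensor product of these extensions is semi-ample and moderate, as required.
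\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ be as in Proposition \ref{dimPi}. Let $k$ be the least common multiple of the orders of all roots of unity of degree at most $b$ over $\mathbb Q$. We put $p=kr$, which depends only on $d$ and $r$. If $\zeta$ is a root of unity with $\zeta\,\Pi(v)=\Pi(v)$, then $\Pi(v)$ is a non-zero vector space over $\mathbb Q(\zeta)$. Hence
\begin{equation}\label{root}
\zeta\,\Pi(v)=\Pi(v)\quad\Longrightarrow\quad\zeta^k=1.
\end{equation}

By Proposition \ref{semiample}, there is a morphism $h_1:Y_1\to Z_1$ with connected fibers onto a normal projective variety such that a power of $\bL$ is the pull-back of an ample line bundle. The group $G$ acts on $Z_1$. We put $Z=Z_1/G$ and let $\psi:Y_1\to Z$ be the induced morphism.

\begin{claim}
Let $z\in Z_1$, with stabilizer $G_z$. Then $\bL^{\otimes k}$ has a $G_z$-invariant frame on $h_1^{-1}(N)$ for some $G_z$-invariant neighborhood $N$ of $z$.
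\end{claim}

\begin{proof}[Proof of Claim]
Take a section of a power of $\bL$ which does not vanish on $h_1^{-1}(z)$, and multiply its $G_z$-translates. This gives a $G_z$-invariant frame $e$ of $\bL^{\otimes m}$ on $h_1^{-1}(N)$, for some $m$ over which we have no control. Consider
$$
\widetilde N=\{v\in\bL^\times|_{h_1^{-1}(N)}\mid v^{\otimes m}=e\}.
$$
This is an \'etale $\mu_m$-cover of $h_1^{-1}(N)$. The group $G_z\times\mu_m$ acts on it by $(g,\zeta)v=\zeta\,gv$. The fiber $\widetilde F$ of the proper map $\widetilde N\to N$ over $z$ is a compact analytic subset of $\bL^\times$. Since $h_1^{-1}(z)$ is connected, $\mu_m$ permutes the connected components of $\widetilde F$ transitively. After shrinking $N$, these correspond bijectively to the connected components of $\widetilde N$, by Stein factorization.

Fix a component $\widetilde F_0$ and the corresponding component $\widetilde N_0$. Let $\Gamma\subset G_z\times\mu_m$ be their stabilizer. Then $\Gamma\to G_z$ is surjective, and
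$$
\widetilde N_0/(\Gamma\cap\mu_m)=h_1^{-1}(N).
$$
Let $(g,\zeta)\in\Gamma$ and $v\in\widetilde F_0$. By Proposition \ref{const} and \eqref{equiv},
$$
\Pi(v)=\Pi(\zeta\,gv)=\zeta\,\Pi(v).
$$
So $\zeta^k=1$ by \eqref{root}. It follows that the map $v\mapsto v^{\otimes k}$ on $\widetilde N_0$ sends $(g,\zeta)v$ to $g(v^{\otimes k})$. Hence it descends to a $G_z$-invariant frame of $\bL^{\otimes k}$ on $h_1^{-1}(N)$.
\end{proof}

We shrink $N$ so that $gN\cap N=\emptyset$ for $g\notin G_z$, and we translate the frame by $G$. This shows that $\bL^{\otimes k}$ has $G$-invariant frames locally over $Z$. Since $(\psi_*\mathcal O_{Y_1})^G=\mathcal O_Z$, the sheaf
$$
\mathcal O_Z(H):=(\psi_*\bL^{\otimes k})^G
$$
is invertible, and $\psi^*\mathcal O_Z(H)\simeq\bL^{\otimes k}$ equivariantly. The Cartier divisor $H$ is ample because its pull-back to $Z_1$ is ample.

The quotient $Y_1/G$ is a modification of $Y$ which contains $U$. Let $Y'$ be a K\"ahler resolution of $Y_1/G$, and let $h:Y'\to Z$ be the induced morphism. It has connected fibers. We may shrink $U$ so that it is also an open subset of $Y'$. By equivariance, $h^*\mathcal O_Z(H)$ is an extension of $\cL^{\otimes k}$. It is moderate by \ref{moderate}, because $\bL$ is moderate. Corollary \ref{ident} now gives $p\mathbf M_{Y'}\sim h^*H$ and $\mathbf M=\overline{\mathbf M_{Y'}}$.
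\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Assertion (1) is immediate. In (2), the morphism $h$ contracts every fiber of $Y'\to T$, so it factors through $T$. In (3), $Z$ is a point or a smooth curve of genus $g\leq h^1(Y',\mathcal O_{Y'})$. A divisor of degree at least $2g$ on such a curve is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $f:X\to Y$ be the Iitaka fibration and let $F$ be a general fiber. Let $\omega$ be the top form on an equivariant resolution of the index one cover of $F$. A generator of the covering group multiplies $\omega$ by a root of unity $\zeta$ whose order is the index of $K_F$. Hence $\zeta\Per(\omega)=\Per(\omega)$. By Lemma \ref{bound}, the degree of $\zeta$ is at most $b_0(n,1)$. So $rK_F\sim0$ for some $r$ depending only on $n$. This settles the case $\dim Y=0$.

If $\dim Y>0$, we conclude as in the projective case (see \cite[Section 2]{hls2}). The variety $Y$ is projective. With the normalization of \ref{def-M}, we have
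$$
H^0(X,mK_X)=H^0\bigl(Y,\lfloor m(K_Y+B_Y+\mathbf M_Y)\rfloor\bigr)
$$
for all positive multiples $m$ of $r$, where $B_Y$ is the discriminant. The coefficients of $B_Y$ lie in a DCC set depending only on $n$, by \cite{fujino-acc}. By Theorem \ref{main}, $p(n,r)\mathbf M$ is b-Cartier and b-nef. The generalized pair $(Y,B_Y+\mathbf M)$ is generalized klt, and its log canonical class is ample. So the assertion follows from \cite[Theorem 1.3]{bz}.
\end{proof}

Our last remark concerns the part of the conjecture which is left open.

\begin{rem}[Effective b-semi-ampleness]\label{last}
Since $h$ has connected fibers, $mp\mathbf M$ is b-free if and only if $|mH|$ is free on $Z$. So, by Theorem \ref{main}, \cite[Conjecture 7.13.3]{ps} is equivalent to the freeness of a bounded multiple of the ample Cartier divisor $H$. There is no longer any obstruction which is local on $Z$. The known effective base point free theorems do not finish the proof, because we control neither $K_Z$ nor the singularities of $Z$.
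\end{rem}

\end{document}
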